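# Searching the Head First: A Short Proof of the Tychonoff Theorem for Uniformly Continuously Searchable Types

Claude

*Autonomous unpublished manuscript*

## Abstract

Exact real computation represents numbers by infinite sequences, and search over such representations rests on a Tychonoff theorem. In constructive type theory, Waugh Ambridge proved that a countable product of uniformly continuously searchable closeness spaces is again uniformly continuously searchable. His proof constructs the searcher by mutual recursion with an auxiliary predicate, whose continuity requires function and propositional extensionality.

We prove the same theorem by a plain induction which invokes its hypothesis once and uses neither axiom. We choose a head for every possible tail, and then search the tails. Nothing needs to be known about how the chosen head varies with the tail.

## 1 Introduction

A real number in a compact interval can be represented exactly by an infinite sequence of digits. Although there are infinitely many such sequences, they can be searched in finite time. Berger gave a searcher for binary sequences [2], Simpson applied it to exact real computation [8], and Escardó extended it to countable products of searchable sets [3].

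These algorithms use general recursion and rely on the continuity of computable predicates. Martin-Löf type theory (MLTT) provides neither, and without further axioms it cannot prove even that the binary sequences are searchable [4, Section 4]. Waugh Ambridge's thesis [1] therefore asks each predicate to carry a modulus of uniform continuity. The central theorem of the resulting framework, and the one singled out in the thesis' summary of contributions, is that this form of searchability is preserved by countable products [1, Theorem 3.3.14]. That theorem is our subject.

### 1.1 Outline and key contributions

In Section 2, we review earlier work and recall closeness spaces and their countable products. We prove the one elementary lemma about products that we need.

In Section 3, we recall uniformly continuous searchability and give the new proof (Theorem 3.3), which is the key contribution of this paper. We then compare it with the original.

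In Section 4, we summarise and note what remains to be done.

### 1.2 Reading the proofs of this paper

We work informally in intensional MLTT with the η-rule for functions, as provided by Agda. "There is" always means Σ, so that our hypotheses supply functions and no choice principle is involved. We write $\Omega$ for the type of propositions in a fixed universe.

As in [1], a proof that uses function extensionality is labelled **[f]**. The label appears once, on the check that a product of closeness spaces is a closeness space. That check belongs to the statement of the theorem, and the search argument does not use it.

No result from the literature is assumed in any proof. The proofs have not been machine-checked.

## 2 Searchability and Continuity

### 2.1 Background and motivation

Escardó searches a binary product by nesting one search inside another, using the fact that a searcher $\mathcal E$ decides whether $p$ is satisfiable by evaluating $p(\mathcal E(p))$ [3, Sections 3 and 4]. Escardó and Oliva developed this construction as the *product of selection functions* [5, 6]. Its usual iteration searches for the head of a sequence, and calls itself on the tail for each candidate head. The proof in [1] has this form.

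Induction on a modulus also appears in the TypeTopology library [7], in Escardó's `CantorSearch` and Tosun's `UniformSearch` (we cite these two modules from memory). There the factors can be searched for *all* decidable predicates. The additional difficulty in [1] is that a factor can be searched only for uniformly continuous ones. A predicate defined using a searcher must therefore be proved uniformly continuous, although nothing is assumed about the continuity of searchers.

We take the definitions and the induction on the modulus from [1]. Our inductive step is Escardó's binary product with the two factors exchanged. What we contribute is the observation that the continuity required by this step follows in one line from the search condition.

### 2.2 Closeness spaces

Let $\mathbb N_\infty$ be the type of decreasing binary sequences, and let $\infty$ be the constant sequence $1$. The order $\preceq$ and the operation $\min$ on $\mathbb N_\infty$ are taken digit by digit.

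**Definition 2.1.** A *closeness space* consists of a type $X$ and a function $c : X \to X \to \mathbb N_\infty$ satisfying

1. $c(x,y) = \infty \leftrightarrow x = y$,
2. $c(x,y) = c(y,x)$,
3. $\min(c(x,y),c(y,z)) \preceq c(x,z)$.

Given $\delta : \mathbb N$, we write $C_\delta(x,y)$ when $c(x,y)_n = 1$ for all $n<\delta$.

The relation $C_0$ holds of every pair. Each $C_\delta$ is reflexive by the first condition and symmetric by the second.

**Definition 2.2.** Given a predicate $p : X \to \Omega$ on a closeness space, a number $\delta$ is a *modulus* of $p$ if, for all $x,y : X$,
$$C_\delta(x,y) \to p(x) \to p(y).$$
A *uniformly continuous* predicate is one equipped with a modulus.

The definition in [1] concludes $p(x) \Leftrightarrow p(y)$ instead. The two are equivalent because $C_\delta$ is symmetric.

### 2.3 Countable product closeness spaces

Let $T$ be an $\mathbb N$-indexed family of closeness spaces, with closeness functions $c_i$, and let $\Pi T$ be the type of sequences $\alpha$ with $\alpha_i : T_i$. We write $\mathsf{tail}$ for the operation that drops the first entry of a family or sequence, and $x :: t$ for the sequence with head $x$ and tail $t$.

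**Definition 2.3.** The *product closeness function* on $\Pi T$ is given by
$$
\begin{aligned}
c_{\Pi T}(\alpha,\beta)_0 &:= c_0(\alpha_0,\beta_0)_0,\\
c_{\Pi T}(\alpha,\beta)_{n+1} &:= \min\bigl(c_0(\alpha_0,\beta_0)_{n+1},\ c_{\Pi(\mathsf{tail}\,T)}(\mathsf{tail}\,\alpha,\mathsf{tail}\,\beta)_n\bigr).
\end{aligned}
$$

**Remark 2.4.** This makes $\Pi T$ a closeness space.

*Proof.* **[f]** By induction on $n$, we have $c_{\Pi T}(\alpha,\beta)_n = 1$ exactly when $c_i(\alpha_i,\beta_i)_j = 1$ for all $i+j=n$. Hence the sequence is decreasing, and conditions 2 and 3 are inherited from the factors digit by digit. All of its digits are $1$ exactly when $c_i(\alpha_i,\beta_i)=\infty$ for every $i$, that is, when $\alpha=\beta$. ∎

The search argument needs only the following lemma, which we prove directly from Definition 2.3.

**Lemma 2.5.** *Given $\alpha,\beta : \Pi T$ and $\delta : \mathbb N$,*

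1. *if $C_{\delta+1}(\alpha_0,\beta_0)$ and $C_\delta(\mathsf{tail}\,\alpha,\mathsf{tail}\,\beta)$, then $C_{\delta+1}(\alpha,\beta)$;*
2. *$C_\delta(\alpha,\alpha)$.*

*Proof.* For (1), digit $0$ of $c_{\Pi T}(\alpha,\beta)$ is $1$ by the first hypothesis. For $n<\delta$, digit $n+1$ is the minimum of two digits, which are $1$ by the first and second hypotheses respectively. Part (2) follows from (1) by induction on $\delta$, for all families at once. ∎

## 3 Searching Infinite Types

### 3.1 Uniformly continuously searchable closeness spaces

**Definition 3.1.** An *answer* to a predicate $p : X \to \Omega$ is an element $x_0 : X$ which satisfies the *search condition*
$$\Bigl(\sum_{x:X} p(x)\Bigr) \to p(x_0).$$

**Definition 3.2.** A closeness space is *uniformly continuously searchable* if it is equipped with a function, its *searcher*, which returns an answer to each decidable, uniformly continuous predicate.

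The searcher receives the modulus and the proofs of decidability and continuity along with the predicate. Its output may depend on any of these.

### 3.2 Tychonoff theorem for uniformly continuously searchable spaces

**Theorem 3.3 (Tychonoff theorem).** *If each closeness space $T_n$ in an $\mathbb N$-indexed family is uniformly continuously searchable, then so is $\Pi T$.*

The idea is to eliminate the head. For each tail $t$, the searcher on $T_0$ supplies a head $h(t)$ that works if any head does. This leaves a predicate on tails alone, with a smaller modulus.

*Proof.* We show by induction on $\delta$, for all such families $T$ at once, that every decidable predicate $p$ on $\Pi T$ with modulus $\delta$ has an answer.

**Base case.** Searching each $T_n$ for the constantly true predicate, which has modulus $0$, gives a sequence $a : \Pi T$. Every $\alpha$ satisfies $C_0(\alpha,a)$, and so $p(\alpha)\to p(a)$. Thus $a$ is an answer.

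**Inductive case.** Let $p$ have modulus $\delta+1$. By Lemma 2.5(1),
$$C_{\delta+1}(\alpha_0,\beta_0)\ \to\ C_\delta(\mathsf{tail}\,\alpha,\mathsf{tail}\,\beta)\ \to\ p(\alpha)\to p(\beta). \tag{1}$$
Whenever we apply (1) to equal heads or equal tails, the corresponding hypothesis holds by reflexivity.

For each $t : \Pi(\mathsf{tail}\,T)$, the predicate $\lambda x.\,p(x::t)$ on $T_0$ is decidable, and has modulus $\delta+1$ by (1). Let $h(t)$ be the answer returned by the searcher on $T_0$, and define the decidable predicate
$$q(t) := p(h(t)::t).$$
The search condition says that, for all $x$ and $t$,
$$p(x::t)\to q(t). \tag{2}$$

The predicate $q$ has modulus $\delta$. Indeed, if $C_\delta(s,t)$ then
$$q(s) \;=\; p(h(s)::s) \;\overset{(1)}{\longrightarrow}\; p(h(s)::t) \;\overset{(2)}{\longrightarrow}\; q(t). \tag{3}$$

By the inductive hypothesis for $\mathsf{tail}\,T$, the predicate $q$ has an answer $t^*$. Then $h(t^*)::t^*$ is an answer to $p$, because for any $\alpha : \Pi T$,
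$$p(\alpha) \;\overset{(1)}{\longrightarrow}\; p(\alpha_0::\mathsf{tail}\,\alpha) \;\overset{(2)}{\longrightarrow}\; q(\mathsf{tail}\,\alpha) \;\longrightarrow\; q(t^*) \;=\; p(h(t^*)::t^*). \qquad ∎$$

Suppressing proof terms, and writing $\mathcal E_{T_0}$ for the searcher on $T_0$, the proof yields the following algorithm:
$$
\begin{aligned}
\mathcal S^T_0(p) &:= a,\\
\mathcal S^T_{\delta+1}(p) &:= h(t^*)::t^*, \quad\text{where}\quad
\begin{cases}
h(t) := \mathcal E_{T_0}(\lambda x.\,p(x::t)),\\
t^* := \mathcal S^{\mathsf{tail}\,T}_\delta(\lambda t.\,p(h(t)::t)).
\end{cases}
\end{aligned}
$$

### 3.3 Comparison with the original proof

The proof in [1] searches $T_0$ for the *head predicate*
$$\lambda x.\ p\bigl(x :: \mathcal E(\lambda t.\,p(x::t))\bigr),$$
where $\mathcal E$ is the searcher on $\Pi(\mathsf{tail}\,T)$ that is being constructed. To prove this predicate uniformly continuous [1, Lemma 3.3.18], it shows that close heads $x$ and $y$ lead $\mathcal E$ to return close tails. For this, the predicates $\lambda t.\,p(x::t)$ and $\lambda t.\,p(y::t)$ are proved *equal*. This is the source of both extensionality axioms, and of a separate file of lemmas on the equality of predicates [1, Appendix A].

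Our proof differs in two ways.

1. **It never compares two outputs of a searcher.** The search condition alone cannot relate $h(s)$ to $h(t)$: when $p$ is constantly true, any function $h$ satisfies (2). Line (3) instead keeps the old head $h(s)$ while changing the tail, and then uses it as a witness for the new search. This removes the lemmas on equality of predicates, together with both axioms.

2. **The inner search is over the head.** Both $h$ and $q$ are defined from the given searcher on $T_0$, and (3) is proved before the inductive hypothesis is mentioned. This removes the mutual recursion. The hypothesis is then applied to one predicate, rather than to one for each candidate head.

**Remark 3.4.** Of the conditions in Definition 2.1, the proof uses only the reflexivity and symmetry of the relations $C_\delta$ on the factors. Theorem 3.3 therefore also holds for the *pseudocloseness spaces* of [1], in which distinct points may have closeness $\infty$.

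## 4 Conclusion

### 4.1 Summary of contributions

We have proved the Tychonoff theorem of [1] with its hypotheses and conclusion unchanged. In particular, the factors need not be finite, discrete or totally bounded, and their searchers need not be continuous. The proof consists of one lemma unfolding the product closeness function (Lemma 2.5) and one induction (Theorem 3.3), neither of which uses an axiom beyond MLTT.

### 4.2 Further work

The natural next step is to formalise the proof within TypeTopology. It would then be worth timing the resulting searcher on the signed-digit examples of [1, Chapter 6]. It visits candidates in a different order from the original, and we make no claim that it is faster.
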